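\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\newtheorem{theorem}{\indent\sc Theorem}
\newtheorem{lemma}{\indent\sc Lemma}
\newtheorem{remark}{\indent\sc Remark}
\newcommand{\pp}{\mathbb{P}_n}
\newcommand{\GG}{\mathbb{G}_n}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Sob}{\mathcal{S}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\hs}{\mathrm{HS}}

\begin{document}

\title{Root-$n$ Estimation in the Additive Transformation Model with Unknown Error Distribution and No Continuous Covariate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the additive transformation model under current status data when the transformation and the error distribution are both unknown. The existing root-$n$ theory for such models, with or without censoring, requires a continuously distributed covariate. We show that none is needed. If the conditional distribution functions overlap on the examination window, the regression vector is identified up to scale, even when the covariates take only three values. A quadratic criterion estimates it at the root-$n$ rate, uniformly over the parameters and the covariate distribution. A one-step correction is asymptotically normal unless the regression index takes its values in a lattice, and in that case no regular estimator exists. For categorical covariates its variance can be brought arbitrarily close to the semiparametric bound. The transformation is harder to estimate. With three groups and $r$ derivatives, its minimax exponent is $r/(2r+2\gamma)$, where $\gamma+1$ is the irrationality exponent of the ratio of the two coefficients. We also give a root-$n$ estimator for right censored data.
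\end{abstract}

\noindent{\em Key Words:} Current status data; Diophantine approximation; Discrete covariates; Semiparametric efficiency; Transformation models; Unknown link

\section{Introduction}

This paper is about the additive transformation model
\begin{equation}\label{model}
H(U)+Z'\beta+\sum_{j=1}^d h_j(W_j)=\epsilon,
\end{equation}
in which the increasing function $H$, the functions $h_j$ and the distribution function $F$ of $\epsilon$ are all unknown. The error is independent of $X=(Z,W)$, and $\mu(x)=z'\beta+\sum_jh_j(w_j)$ is called the index. When $U$ is a log failure time, extreme value errors give the Cox model, logistic errors give the proportional odds model, and a linear $H$ gives the accelerated failure time model. Leaving both $F$ and $H$ free avoids a choice among them. Our main concern is current status data. One observes $X$, an examination time $V$ and $\Delta=1\{U\le V\}$, so that
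\begin{equation}\label{link}
G(v,x)=P(\Delta=1\mid V=v,X=x)=F(H(v)+\mu(x)).
\end{equation}

For known $F$, Cheng and Wang (2011), following Ma and Kosorok (2005), constructed an efficient estimate of $\beta$ in (\ref{link}). Zeng, Mao and Lin (2016) also fix $F$ in their treatment of general interval censoring. In practice $F$ is seldom known, and Cheng and Wang analyse their data under two competing choices. Groeneboom and Hendrickx (2018) leave $F$ free but fix $H$.

When both functions are free, only the ratios of the coefficients have a meaning. Root-$n$ theory for uncensored or right censored responses is due to Han (1987), Sherman (1993), Horowitz (1996), Chen (2002) and Khan and Tamer (2007). Horowitz (2001) and Horowitz and Mammen (2007) treat additive models with an unknown link. All of this work assumes that some covariate with a nonzero effect is continuously distributed. That excludes the common situation in which the covariates are treatment arm, sex and disease stage. The assumption may look unavoidable, since in binary choice models discrete covariates generally give only bounds on $\beta$; see Komarova (2013) and Khan, Komarova and Nekipelov (2026).

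It can be avoided in (\ref{model}). To see why, take three groups with index values $0$, $1$ and $\theta$. The data determine the maps that match the quantiles of the groups, namely $H^{-1}(H(\cdot)+1)$ and $H^{-1}(H(\cdot)+\theta)$. The first wraps the time axis into a circle. The second acts on this circle, and its rotation number is $\theta$ whatever $H$ and $F$ may be. We turn this observation into a linear identity that holds for any covariate distribution, and obtain the following results.
\begin{enumerate}
\item The index is identified up to location and scale, with a Lipschitz stability bound. The support condition we need is an overlap of the conditional distribution functions, and it cannot be dropped (Theorems \ref{ident} and \ref{three}).
\item The ratios of the coefficients can be estimated at the root-$n$ rate, uniformly over the model. This holds for current status data and hence for uncensored data. For categorical covariates it also holds under right censoring (Theorems \ref{rootn} and \ref{right}).
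\item A regular, asymptotically normal estimator exists if and only if the index is not confined to a lattice. Its variance can be estimated. For categorical covariates it comes arbitrarily close to the information bound (Theorems \ref{normal} and \ref{effic}).
\item The best rate for $H$ depends on the arithmetic of $\beta$. We find the exact exponent for three groups (Theorem \ref{three}). It can be zero, and even then the rate for $\beta$ is unaffected.
\end{enumerate}

Several ideas have precedents. Levine (1970) studied the transformations that make a family of curves parallel, including their periodic ambiguity. The qualitative part of Theorem \ref{ident} belongs to that line of work. Ridder (1990) and Abbring and Ridder (2015) discuss the identification of (\ref{model}) for durations. D'Haultf\oe uille and F\'evrier (2015) use groups of quantile maps to identify models with discrete instruments. Linear functionals of a poorly identified function are studied by Santos (2011), Severini and Tripathi (2012) and Bennett et al.\ (2022), who work under the assumption that a dual weight exists. Our one-step correction follows their approach and the balancing weights of Hirshberg and Wager (2021). Here the dual weight is constructed explicitly. Diophantine rates appear in the boxcar deconvolution problem of Johnstone and Raimondo (2004). To our knowledge, root-$n$ estimation in (\ref{model}) with unknown $F$ and $H$ and only discrete covariates has not been obtained before for any type of data.

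Section \ref{s:est} gives the assumptions and the estimator. Section \ref{s:rate} treats identification and rates, Section \ref{s:weak} the limit distribution, and Section \ref{s:var} the variance and the information bound. Section \ref{s:three} examines the three-group model. All proofs are in the Appendix.

\section{Semiparametric Estimation}\label{s:est}

\subsection{Assumptions}

The data are $n$ independent copies of $(V,\Delta,X)$, with law $P$, empirical measure $\pp$ and empirical process $\GG=\sqrt n(\pp-P)$. The law of $X$ is $Q$ and its support is $\XX\subset[0,1]^{l+d}$, where $l\ge2$ and $d\ge0$. We write $\bar g=g-Qg$, and $\|\cdot\|$ for the norm of $L_2(dv\times Q)$ on $[0,1]\times\XX$. The $L_2$ Sobolev space of order $r$ on $[0,1]$ is $\Sob^r$, with norm $\|\cdot\|_{(r)}$. Dots denote derivatives and the subscript $0$ denotes true values. We fix $\kappa>1$. Unless stated otherwise, $C$ depends only on $\kappa$, $l$ and $d$.

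We suppose that $Z_1$ has a nonzero effect, which is positive after replacing $Z_1$ by $1-Z_1$ if necessary. We normalize scale and location by $\beta_{01}=1$ and $H_0(0)=0$. Put
\[
L=H_0(1),\qquad m(x)=\mu_0(x)-\min_{\XX}\mu_0,\qquad m_*=\max_{\XX}m .
\]
With $F_*(s)=F_0(s+\min_\XX\mu_0)$ we have $G_0(v,x)=F_*(H_0(v)+m(x))$.
\begin{enumerate}
\item[M1.] $U$ and $V$ are independent given $X$, and $V$ has a conditional density $p(v|x)$ on $[0,1]$ with $\kappa^{-1}\le p\le\kappa$.
\item[M2.] Let $\pi(W)$ be the $L_2(Q)$ projection of $Z$ on the additive functions of $W$, constants included. The matrix $\Gamma=\var(Z-\pi(W))$ has eigenvalues at least $\kappa^{-1}$. Each coordinate of $\pi$ is a constant plus a sum of functions of the single $w_j$, with $\Sob^1$ norms at most $\kappa$.
\item[M3.] $F_0$ is strictly increasing and its first three derivatives are bounded by $\kappa$. On the range of $H_0+\mu_0$, its density is at least $\kappa^{-1}$ and $\kappa^{-1}\le F_0\le1-\kappa^{-1}$.
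\item[M4.] $L\ge m_*+\kappa^{-1}$.
\item[P1.] $|\beta_0|$, $\|h_{j0}\|_{(1)}$ and $\|H_0\|_{(2)}$ are at most $\kappa$, and $\dot H_0\ge\kappa^{-1}$.
\end{enumerate}
When $d=0$, M2 says only that $\var(Z)$ is nonsingular. Condition M4 is the overlap condition. Apart from its margin, it says that $\max_xG_0(0,x)<\min_xG_0(1,x)$. It holds, for instance, if all conditional medians of $U$ lie inside the examination window. Under M4 the range of $G_0$ is an interval, which we call $J$. We abbreviate $\dot F_0(H_0(v)+\mu_0(x))$ to $f_0$.

We call the index {\em lattice} if $m(\XX)\subset a\mathbb Z$ for some $a>0$. For $d=0$ and a given $Q$, this happens for at most countably many $\beta_0$.

We also use pilot estimates $\widetilde G$ of $G_0$ and $\widetilde p$ of $p$. They are computed from a separate sample, on which we condition.
\begin{enumerate}
\item[P2.] $0\le\widetilde G\le1$, $\kappa^{-1}\le\widetilde p\le\kappa$, and $\|\widetilde G-G_0\|\vee\|\widetilde p-p\|\le\kappa n^{-1/4}$.
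\end{enumerate}

\begin{remark}\rm
If $\XX$ is finite, isotonic regression within each group estimates $G_0$ at the rate $n^{-1/3}$. In general, least squares over the functions allowed by M3 and P1 has this rate, since their $\varepsilon$-entropy is $O(1/\varepsilon)$; see van de Geer (2000). Setting aside $n/\log n$ observations is therefore enough. For finite $\XX$, histograms supply $\widetilde p$ when $p$ is H\"older of order above $1/2$. The requirement on $\widetilde p$ is void when the examination times are assigned by design. It is a real restriction when $p$ depends in an unstructured way on many continuous covariates. If $U$ is observed, one may generate a uniform $V$, so the results apply to uncensored data with $\widetilde p=p=1$.
\end{remark}

\subsection{Estimation Framework}

With $\Lambda=F^{-1}$, model (\ref{link}) reads $H+\mu-\Lambda(G)=0$, which is linear in the unknowns. Let $\UU$ be the Hilbert space of
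\[
u=(\Lambda,H,\beta,h_1,\ldots,h_d)\in\Sob^3\times\Sob^1\times\mathbb R^l\times(\Sob^1)^d ,
\]
and let $\UU_1$ and $\UU_0$ be the subsets on which $\beta_1=1$ and $\beta_1=0$. No monotonicity is imposed. We extend $F_0^{-1}$ from $J$ to a function $\Lambda_0\in\Sob^3$, so that $u_0\in\UU_1$ and $\|u_0\|_\UU\le C$. Define
\[
D(u)=H+\mu-\Lambda(G_0),\qquad R(u)=D(u)-\dot\Lambda(G_0)(\Delta-G_0).
\]
Then $D(u_0)=0$. Let $\widetilde D(u)$ and $\widetilde R(u)$ be the same expressions with $\widetilde G$ in place of $G_0$. The last term of $\widetilde R$ removes the first order effect of the pilot error.

Test functions are taken from the reproducing kernel Hilbert space $\KK$ with kernel
\[
(1+v\wedge v^\circ)\Big(1+z'z^\circ+\sum_jw_j\wedge w_j^\circ\Big).
\]
When $d=0$ and $\XX$ is finite, we add $1\{x=x^\circ\}$ to the second factor. In that case $\KK$ consists of all $\phi$ with $\phi(\cdot,x)\in\Sob^1$ for each $x$. Define the bilinear forms
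\[
B(u,\phi)=\int_0^1Q[\phi D(u)]\,dv,\qquad B_n(u,\phi)=\pp[\phi\widetilde R(u)/\widetilde p\,],
\]
and let $\|\cdot\|_*$ be the norm dual to that of $\KK$. Our estimate $\widehat u$ minimizes
\begin{equation}\label{crit}
\mathbb M_n(u)=n\|B_n(u,\cdot)\|_*^2+\sqrt n\,\pp\widetilde D(u)^2+\|u\|_\UU^2
\end{equation}
over $\UU_1$. The criterion is quadratic and strictly convex. Its first two terms involve finitely many linear functionals of $u$, so $\widehat u$ is found by solving one finite linear system.

\section{Identification and Rates of Convergence}\label{s:rate}

\begin{theorem}\label{ident}
Suppose that M1--M4 and P1 hold.

(i) For all bounded measurable functions $\Lambda$, $H$ and $\mu$,
\[
\inf_{c_1,c_2\in\mathbb R}\|\mu-c_1\mu_0-c_2\|\le C\,\|H+\mu-\Lambda(G_0)\|.
\]
In particular, consider any model (\ref{link}) with strictly increasing $F$ and bounded $H$ and $h_j$ that gives $G=G_0$. Then $\mu$ is an affine function of $\mu_0$, and $\beta/\beta_1=\beta_0$.

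(ii) Among such models with $\beta_1=1$ and continuous components, $H_0$ is identified up to an additive constant if and only if the index is not lattice.
\end{theorem}

For a model in which $F^{-1}$ is Lipschitz, the right side in (i) is at most a multiple of $\|G-G_0\|$. Thus the index is recovered as accurately as $G_0$, even when $H_0$ and $F_0$ cannot be recovered at all. The next theorem is our main result.

\begin{theorem}\label{rootn}
Under M1--M4 and P1--P2, for every $n$,
\[
E|\widehat\beta-\beta_0|\le Cn^{-1/2}.
\]
\end{theorem}

The constant depends on $Q$ and $\beta_0$ only through $\kappa$. The bound therefore covers discrete, continuous and mixed covariates at once, with a lattice index or not.

The same idea applies to right censored data, for which $H_0$ need not be smooth. Let $d=0$, let $\XX$ be finite, and let $\widehat G(\cdot,x)$ be the Kaplan--Meier estimate of $P(U\le\cdot\mid X=x)$. Define $\widehat\beta^{\,\rm rc}$ by minimizing
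\begin{equation}\label{lp}
\sqrt n\,\max_{x\in\XX}\sup_{v\in[0,1]}|H(v)+z'\beta-\Lambda(\widehat G(v,x))|+\mathrm{Lip}(\Lambda)
\end{equation}
over bounded measurable $H$, Lipschitz $\Lambda$ and $\beta$ with $\beta_1=1$. This is a finite linear program.

\begin{theorem}\label{right}
Suppose that M2 and M4 hold, that $H_0$ is continuous and increasing, and that $F_0$ is continuous with an inverse that is Lipschitz on $J$. Suppose that the censoring time is independent of $U$ given $X$, and that in each group both times exceed $1$ with positive probability. Then $\widehat\beta^{\,\rm rc}-\beta_0=O_P(n^{-1/2})$.
\end{theorem}

\section{Weak Convergence of the Parametric Estimate}\label{s:weak}

For $\delta\in\UU$, write $\delta\Lambda$, $\delta H$, $\delta\beta$ and $\delta\mu$ for its components and its index. For $k=2,\ldots,l$, let
\[
\WW_k=\{\phi\in L_2(dv\times Q): B(\delta,\phi)=\delta\beta_k\ \text{for all }\delta\in\UU_0\}.
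\]
Lemma \ref{balance} shows that $\WW_k\cap\KK$ is not empty. Put
\[
\Sigma(\phi,\phi^\circ)=\int_0^1Q\Big[\phi\phi^\circ\,\frac{G_0(1-G_0)}{p\,f_0^2}\Big]dv,\qquad
\widehat\Sigma(\phi,\phi^\circ)=\pp\Big[\phi\phi^\circ\,\frac{\widetilde R(\widehat u)^2}{\widetilde p^{\,2}}\Big].
\]
Fix $\tau>0$, and let $\omega_k^\tau$ minimize $\Sigma(\phi,\phi)+\tau\|\phi\|_\KK^2$ over $\WW_k\cap\KK$. Its estimate $\widehat\omega_k$ minimizes the quadratic function
\begin{equation}\label{wcrit}
n^{1/4}\sup_{\delta\in\UU_0,\ \|\delta\|_\UU\le1}|B_n(\delta,\phi)-\delta\beta_k|^2+\widehat\Sigma(\phi,\phi)+\tau\|\phi\|_\KK^2
\end{equation}
over $\KK$. The one-step estimate is
\[
\check\beta_k=\widehat\beta_k-B_n(\widehat u,\widehat\omega_k),\qquad k=2,\ldots,l .
\]
In limit statements we omit the first coordinate of $\beta$.

A {\em path} is a family of models indexed by $t$ near zero. Its members share $p$ and $Q$, satisfy M1--M4 and P1 with some common constant, and have $G_t=G_0+t\dot G+o(t)$ uniformly for a bounded $\dot G$. Its score is $\dot G(\Delta-G_0)/\{G_0(1-G_0)\}$. An estimator $T_n$ is {\em regular} if, under the model with parameter $t/\sqrt n$, the quantity $\sqrt n(T_n-\beta_{t/\sqrt n})$ has one limit law for all paths and all $t$.

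\begin{theorem}\label{normal}
Suppose that M1--M4 and P1 hold.

(i) Suppose that the index is not lattice, and that P2 holds with $\|\widetilde G-G_0\|\vee\|\widetilde p-p\|=o(n^{-1/4})$. Then
\[
\sqrt n(\check\beta_k-\beta_{0k})=\GG\Big[\frac{\omega_k^\tau(\Delta-G_0)}{p\,f_0}\Big]+o_P(1).
\]
Hence $\sqrt n(\check\beta-\beta_0)\to N(0,\Sigma_\tau)$ in distribution, where $\Sigma_\tau=(\Sigma(\omega_j^\tau,\omega_k^\tau))_{j,k}$. The estimator $\check\beta$ is regular.

(ii) If the index is lattice, there is no regular estimator of $\beta$.
\end{theorem}

Part (i) requires no rate of convergence for $\widehat H$ or $\widehat\Lambda$. This is essential, because Theorem \ref{three} shows that there may be no polynomial rate.

\section{Variance Estimate and the Efficient Information}\label{s:var}

Let $\omega_k^\dag$ minimize $\Sigma(\phi,\phi)$ over all of $\WW_k$, and put $\Sigma_\dag=(\Sigma(\omega_j^\dag,\omega_k^\dag))_{j,k}$.

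\begin{theorem}\label{effic}
Assume the conditions of Theorem \ref{normal}(i).

(i) $\Sigma_\tau$ is positive definite, and $(\widehat\Sigma(\widehat\omega_j,\widehat\omega_k))_{j,k}\to\Sigma_\tau$ in probability.

(ii) $\Sigma_\dag$ is the inverse of the efficient information for $\beta$. If $d=0$ and $\XX$ is finite, then $\Sigma_\tau\to\Sigma_\dag$ as $\tau\downarrow0$.
\end{theorem}

\begin{remark}\rm
Part (i) justifies Wald intervals at each nonlattice parameter. We do not claim that they are valid uniformly near lattice parameters. Theorem \ref{rootn} and Markov's inequality give conservative confidence sets of diameter $O(n^{-1/2})$ that are valid uniformly. We do not prove that one data-driven choice of $\tau$ attains $\Sigma_\dag$ exactly, nor that the bound is approached for infinite $\XX$.
\end{remark}

\section{The Three-Group Model}\label{s:three}

Let $d=0$, let $Z$ take the values $(0,0)$, $(1,0)$ and $(0,1)$, and let $V$ be uniform and independent of $Z$. Let $\beta_0=(1,\theta)$, with $\theta\in(0,1)$ irrational. Write $\langle t\rangle$ for the distance from $t$ to $\mathbb Z$, and put
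\[
\gamma=\sup\{g:\langle q\theta\rangle\le q^{-g}\text{ for infinitely many integers }q\ge1\}\in[1,\infty].
\]
It is classical that $\gamma=1$ for almost every $\theta$, and that every value in $[1,\infty]$ occurs.

Fix an integer $r\ge3$. Let $\mathcal P_r(\kappa)$ consist of the models with this $\theta$ that satisfy M1--M4 and P1, and in which $\|H_0\|_{(r)}$ and the first $r$ derivatives of $F_0$ are bounded by $\kappa$. Take $\kappa$ so large that $\mathcal P_r(\kappa/2)$ is not empty. Call an exponent $a$ {\em attainable} if some estimator satisfies $\inf_c\|\widehat H-H_0-c\|=O_P(n^{-a})$ uniformly over $\mathcal P_r(\kappa)$.

\begin{theorem}\label{three}
(i) Every $a<r/(2r+2\gamma)$ is attainable, and no $a>r/(2r+2\gamma)$ is attainable.

(ii) If M4 is replaced by $L<m_*=1$, then $\theta$ is not identified. Every value close enough to $\theta$ gives the same $G_0$, for a suitable smooth change of $F_0$ and $H_0$.
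\end{theorem}

With $F_0$ known, the exponent for $H_0$ is the usual $r/(2r+1)$. Not knowing $F_0$ lowers it to $r/(2r+2)$ for almost every $\theta$, and to zero when $\theta$ is a Liouville number. Cheng and Wang (2011) observed that their bounds for the nonparametric components all reduce to the slowest one. Here the rate for $H_0$ is truly slowed by the unknown $F_0$, while $\theta$ remains root-$n$ estimable and asymptotically normal in every case.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix}

\subsection*{Some Useful Lemmas}

Let $b_k$ be the $k$th coordinate of $\Gamma^{-1}(z-\pi(w))$. By M2, every bounded index $\mu=z'\beta+\sum_jh_j$ satisfies
\begin{equation}\label{dual}
\cov(b_k,\mu)=\beta_k .
\end{equation}
Also $\var(\mu_0)\ge\beta_0'\Gamma\beta_0\ge\kappa^{-1}$.

Fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[\kappa^{-1},\infty)$. For bounded measurable functions $g$ and $b$ on $\XX$, put
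\[
a_g(y)=\cov\{g(X),\chi(y-m(X))\},\qquad
\nu_b(y,x)=\frac{\bar\mu_0(x)a_b(y)-\bar b(x)a_{\mu_0}(y)}{\var(\mu_0)} .
\]

\begin{lemma}\label{balance}
Suppose that M2 and M4 hold and that $H_0$ is continuous and increasing. For bounded measurable $\Lambda$, $H$ and $\mu$,
\begin{equation}\label{key}
\int_0^1Q\big[\nu_b(H_0(v),\cdot)\{H(v)+\mu-\Lambda(G_0(v,\cdot))\}\big]\,dH_0(v)=\cov(b,\mu-c\mu_0),
\end{equation}
where $c=\cov(\mu,\mu_0)/\var(\mu_0)$. If P1 also holds, then $\omega_b=\nu_b(H_0(v),x)\dot H_0(v)$ satisfies $\|\omega_b\|\le C\|\bar b\|$. Moreover, for $k\ge2$ there is $\omega_k\in\KK$ with $\|\omega_k\|_\KK\le C$ and
\begin{equation}\label{rep}
B(u,\omega_k)=\beta_k-\beta_{0k}\beta_1\qquad\text{for all }u\in\UU .
\end{equation}
\end{lemma}

\noindent{\bf Proof:} If $y\le0$ or $y\ge m_*+\kappa^{-1}$, then $\chi(y-m(X))$ is constant. By M4, $\nu_b(\cdot,x)$ therefore vanishes outside $[0,L]$. We treat the three terms in (\ref{key}) separately, substituting $y=H_0(v)$ in the last two.

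The term in $H$ vanishes because $Q\nu_b(y,\cdot)=0$ for each $y$.

For the term in $\Lambda$, put $s=y+m(x)$ and use Fubini's theorem. The term equals
\[
\int\Lambda(F_*(s))\,Q[\nu_b(s-m(X),X)]\,ds .
\]
Let $X^\circ$ be an independent copy of $X$. Then
\[
\var(\mu_0)\,Q[\nu_b(s-m(X),X)]
=E\big[\{\bar\mu_0(X)\bar b(X^\circ)-\bar b(X)\bar\mu_0(X^\circ)\}\,\chi(s-m(X)-m(X^\circ))\big].
\]
The integrand changes sign when $X$ and $X^\circ$ are exchanged, so this is zero.

For the term in $\mu$, note that $\int\{\chi(y-m)-\chi(y)\}dy=-m$. Hence $\int a_g(y)dy=-\cov(g,\mu_0)$, and
\[
\int\nu_b(y,x)\,dy=\bar b(x)-\bar\mu_0(x)\cov(b,\mu_0)/\var(\mu_0).
\]
Multiplying by $\mu$ and integrating gives (\ref{key}).

The bound on $\|\omega_b\|$ follows from $|a_g|\le\|\bar g\|$. Take $\omega_k=\omega_b$ with $b=b_k-\beta_{0k}b_1$. By (\ref{dual}), $\cov(b,\mu_0)=0$, and (\ref{rep}) follows. This $\omega_k$ is a sum of two products. In each, one factor is $a_g(H_0)\dot H_0$, which is bounded in $\Sob^1$ by P1. The other is $\bar\mu_0$ or $\bar b$, which is linear in $z$ and additive in $w$ with components bounded in $\Sob^1$. Hence $\|\omega_k\|_\KK\le C$. $\Box$

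\begin{lemma}\label{null}
Suppose that M1--M4 and P1 hold and that the index is not lattice.

(i) If $\delta$ has continuous components, $\delta\beta_1=0$ and $\|D(\delta)\|=0$, then $\delta\mu$, $\delta H$ and the restriction of $\delta\Lambda$ to $J$ are constant.

(ii) If $\delta_n$ is bounded in $\UU_0$ and $\|D(\delta_n)\|\to0$, then $R(\delta_n)\to0$ uniformly, and the derivative of $\delta_n\Lambda$ tends to zero uniformly on $J$.
\end{lemma}

\noindent{\bf Proof:} (i) Apply (\ref{key}) with $b=\delta\mu-c\mu_0$. It shows that $\delta\mu-c\mu_0$ is constant, and (\ref{dual}) with $k=1$ gives $c=0$. By continuity, $\psi=\delta\Lambda\circ F_*$ then satisfies
\[
\psi(y+m(x))=\psi(y)\qquad\text{for }y\in[0,L],\ x\in\XX .
\]
Taking $m(x)=m_*$ shows that $\psi$ extends from $[0,L+m_*]$ to a continuous function on $\mathbb R$ with period $m_*$. Since $[0,L]$ contains a full period, every $m(x)$ is a period as well. These numbers generate a dense subgroup of $\mathbb R$. So $\psi$ is constant, and then so is $\delta H$.

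(ii) By compact embedding, any subsequence has a further subsequence along which $\delta_n\Lambda$ converges in $C^1$ and the other components converge uniformly. Part (i) applies to the limit. $\Box$

\medskip
The conclusion of (ii) extends to random $\delta_n$ with $\|\delta_n\|_\UU=O_P(1)$ and $\|D(\delta_n)\|=o_P(1)$. Indeed, (ii) gives a modulus of continuity on each ball of $\UU_0$.

\begin{lemma}\label{approx}
Suppose that M1 and P2 hold. Let $\bar B_n=EB_n$ and
\[
\xi=\sqrt n\,\|B_n-\bar B_n\|_\hs+\sqrt n\,\|(\pp-P)\widetilde D\otimes\widetilde D\|_\hs,
\]
where $\|\cdot\|_\hs$ is the Hilbert--Schmidt norm of a bilinear form. Then $E\xi^2\le C$, and
\begin{equation}\label{bias}
\|\bar B_n(u,\cdot)-B(u,\cdot)\|_*\le C\big\{\|\widetilde p-p\|\,\|D(u)\|+\|\widetilde G-G_0\|^2\|u\|_\UU\big\}.
\end{equation}
Also, pointwise,
\begin{equation}\label{lip}
|\widetilde D(u)-D(u)|+|\widetilde R(u)-R(u)|\le C\|u\|_\UU|\widetilde G-G_0| .
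\end{equation}
\end{lemma}

\noindent{\bf Proof:} The suprema of $|\Lambda|$, $|\dot\Lambda|$, $|\ddot\Lambda|$, $|H|$ and $|\mu|$ are at most $C\|u\|_\UU$, and $\sup|\phi|\le C\|\phi\|_\KK$. This gives (\ref{lip}). It also shows that each observation contributes, to either form, a rank one form of norm at most $C$. The variance formula for independent sums in a Hilbert space gives $E\xi^2\le C$. Finally,
\[
E[\widetilde R(u)\mid V,X]=D(u)+\Lambda(G_0)-\Lambda(\widetilde G)-\dot\Lambda(\widetilde G)(G_0-\widetilde G),
\]
and the last three terms sum to at most $C\|u\|_\UU(\widetilde G-G_0)^2$ in absolute value. Integrating against $\phi\,p/\widetilde p$ gives (\ref{bias}). $\Box$

\begin{lemma}\label{dense}
Suppose that M1--M4 and P1 hold, $d=0$ and $\XX$ is finite. Then $\WW_k\cap\KK$ is dense in $\WW_k$ for the norm $\|\cdot\|$.
\end{lemma}

\noindent{\bf Proof:} Let $\XX=\{x_1,\ldots,x_N\}$ and $m_j=m(x_j)$, with $m_1=0$ and $m_N=m_*$. Represent $\phi$ by functions $\nu_j\in L_2(\mathbb R)$ that vanish outside $[0,L]$, through
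\[
Q\{x_j\}\phi(v,x_j)=\nu_j(H_0(v))\dot H_0(v).
\]
This correspondence preserves $L_2$ convergence, and smooth $\nu_j$ give $\phi\in\KK$. Call $\nu=(\nu_j)$ balanced if, almost everywhere,
\begin{equation}\label{bal}
\sum_j\nu_j(y)=0,\qquad\sum_j\nu_j(y-m_j)=0 .
\end{equation}
Varying $\delta H$, $\delta\Lambda$ and $\delta\beta$ shows that $\phi\in\WW_k$ if and only if $\nu$ is balanced and the integrals $\int\nu_j$ satisfy certain linear equations. Convolution with a probability density preserves both balance and these integrals.

It is therefore enough to write $\nu=\nu^-+\nu^+$, with balanced parts supported in $[0,L-a]$ and $[a,L]$ for some $a>0$. We may then convolve $\nu^-$ and $\nu^+$ with smooth densities on $[0,\varepsilon]$ and $[-\varepsilon,0]$, respectively, and let $\varepsilon\to0$.

Choose $a$ smaller than every positive $m_j$ and such that $m_*+2a\le L$. For $1<j<N$ put $g_j=\nu_j1_{[0,a]}$. Consider the vector whose entries in positions $1$, $j$ and $N$ are
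\[
g_j(y-m_*)-g_j(y-m_j),\qquad g_j(y)-g_j(y-m_*),\qquad g_j(y-m_j)-g_j(y),
\]
and whose other entries are zero. It satisfies (\ref{bal}) and is supported in $[0,m_*+a]$. Let $\nu^-$ be the sum of these vectors, and let $\nu^+=\nu-\nu^-$. On $[0,a]$ we have $\nu_j^+=0$ for $1<j<N$. The second equation in (\ref{bal}) then gives $\nu_1^+=0$ on $[0,a]$, and the first gives $\nu_N^+=0$ there. $\Box$

\medskip
The last lemma concerns the three-group model. In it, $\UU$ is defined with $\Lambda,H\in\Sob^r$, and $C$ may also depend on $r$, $\theta$ and $g$. Put $e_k(y)=\exp(-2\pi iky)$. Extend $B$ linearly to complex test functions, and let
\[
\rho_K(\delta)=\max_{|k|\le K}\|B(\delta,e_k(H_0)\,\cdot)\|_* .
\]

\begin{lemma}\label{fourier}
Let $g>\gamma$. For every model in $\mathcal P_r(\kappa)$, every $\delta\in\UU_0$ and every integer $K\ge1$,
\[
\inf_c\|\delta H-c\|\le C\{K^g\rho_K(\delta)+K^{-r}\|\delta\|_\UU\}.
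\]
\end{lemma}

\noindent{\bf Proof:} Write $\rho=\rho_K(\delta)$. By M2 the three group probabilities are bounded below. The case $k=0$ and (\ref{rep}) give $|\delta\beta_2|\le C\rho$.

In each group $D(\delta)$ has $\Sob^r$ norm at most $C\|\delta\|_\UU$. Let $\phi$ be its groupwise $L_2$ projection on the splines of degree $r$ with $K$ equal intervals. The usual approximation and inverse inequalities give $\|D(\delta)-\phi\|\le CK^{-r}\|\delta\|_\UU$ and $\|\phi\|_\KK\le CK\|\phi\|$. Since $\|\phi\|^2=B(\delta,\phi)\le\rho\|\phi\|_\KK$, we obtain
\begin{equation}\label{Dbound}
\|D(\delta)\|\le C(K\rho+K^{-r}\|\delta\|_\UU).
\end{equation}

Put $\psi=\delta\Lambda\circ F_0$ on $[0,L+1]$. Let $D_0$, $D_1$ and $D_\theta$ be the values of $D(\delta)$ in the three groups, as functions of $y=H_0(v)\in[0,L]$. Then
\[
A_1(y):=\psi(y+1)-\psi(y)=D_0-D_1,\qquad
A_\theta(y):=\psi(y+\theta)-\psi(y)=D_0-D_\theta+\delta\beta_2 .
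\]
The functions $w_1=\chi-\chi(\cdot-1)$ and $w_\theta=\chi-\chi(\cdot-\theta)$ are supported in $[0,L]$. They satisfy
\[
\sum_{j\in\mathbb Z}w_1(\cdot+j)=1,\qquad w_1(\cdot-\theta)-w_1=w_\theta(\cdot-1)-w_\theta .
\]
The periodic function $\psi^\circ=\sum_j(w_1\psi)(\cdot+j)$ has Sobolev norm of order $r$ at most $C\|\delta\|_\UU$. Its Fourier coefficients are $c_k=\int w_1\psi e_k$. A change of variables and the second identity above give
\[
(e^{2\pi ik\theta}-1)c_k=\int w_1e_kA_\theta-e^{2\pi ik\theta}\int w_\theta e_kA_1 .
\]
Up to a term of order $|\delta\beta_2|$, each integral on the right has the form $B(\delta,e_k(H_0)\phi)$ with $\|\phi\|_\KK\le C$. Hence $|c_k|\le C\rho/\langle k\theta\rangle$ for $0<|k|\le K$.

Since $g>\gamma$, the points $k\theta$ with $|k|\le K$ are separated modulo one by at least $K^{-g}/C$. It follows that $\sum_{0<|k|\le K}\langle k\theta\rangle^{-2}\le CK^{2g}$. By Parseval's identity,
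\[
\|\psi^\circ-c_0\|_{L_2[0,L]}\le C(K^g\rho+K^{-r}\|\delta\|_\UU).
\]
For $y\in[0,L]$ we have $\psi^\circ(y)-\psi(y)=\sum_jw_1(y+j)\{\psi(y+j)-\psi(y)\}$. Each difference that occurs is a sum of boundedly many values of $\pm A_1$ on $[0,L]$. So $\|\psi^\circ-\psi\|_{L_2[0,L]}\le C\|D(\delta)\|$. Finally, $\delta H\circ H_0^{-1}=\psi+D_0$ on $[0,L]$, and (\ref{Dbound}) completes the proof. $\Box$

\subsection*{Proof of Theorem \ref{ident}}

(i) Take $b=\mu-c\mu_0$ in Lemma \ref{balance}. Then
\[
\|\bar b\|^2\le\|\omega_b\|\,\|H+\mu-\Lambda(G_0)\|\le C\|\bar b\|\,\|H+\mu-\Lambda(G_0)\|,
\]
which is the stated inequality. If $G=G_0$, its right side vanishes for $\Lambda=F^{-1}$. Then $\mu-c\mu_0$ is constant, and $\beta=c\beta_0$ by (\ref{dual}). We have $c\ne0$ because $G_0$ depends on $x$.

(ii) If the index is not lattice, apply Lemma \ref{null}(i) to the difference of the two parameters. If $m(\XX)\subset a\mathbb Z$, put $k(y)=y+t\sin(2\pi y/a)$ for a small $t\ne0$. Then $k(y+m(x))=k(y)+m(x)$. So the triple $(F_*\circ k^{-1},k\circ H_0,m)$ gives the same $G_0$. $\Box$

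\subsection*{Proof of Theorem \ref{rootn}}

Since $D(u_0)=0$, Lemma \ref{approx} and P2 give
\[
\sqrt n\,\|B_n(u_0,\cdot)\|_*\le C(1+\xi),\qquad\sqrt n\,\pp\widetilde D(u_0)^2\le C(1+\xi).
\]
Thus $\mathbb M_n(\widehat u)\le\mathbb M_n(u_0)\le C(1+\xi)^2$, and each of the three terms of $\mathbb M_n(\widehat u)$ obeys this bound. In particular,
\begin{equation}\label{b1}
\|\widehat u\|_\UU\le C(1+\xi),\qquad\|B_n(\widehat u,\cdot)\|_*\le C(1+\xi)n^{-1/2}.
\end{equation}
By the definition of $\xi$, we have $P\widetilde D(\widehat u)^2\le\pp\widetilde D(\widehat u)^2+n^{-1/2}\xi\|\widehat u\|_\UU^2$. Together with M1 and (\ref{lip}), this gives
\begin{equation}\label{b2}
\|D(\widehat u)\|^2\le C(1+\xi)^3n^{-1/2}.
\end{equation}
Write $B=B_n-(B_n-\bar B_n)-(\bar B_n-B)$. Then (\ref{bias}), (\ref{b1}) and (\ref{b2}) give
\begin{equation}\label{b3}
\|B(\widehat u,\cdot)\|_*\le C(1+\xi)^2n^{-1/2}.
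\end{equation}
By (\ref{rep}), $\widehat\beta_k-\beta_{0k}=B(\widehat u,\omega_k)$, and $\|\omega_k\|_\KK\le C$. The theorem follows from $E\xi^2\le C$. $\Box$

\subsection*{Proof of Theorem \ref{right}}

Under the stated conditions, $\sup_{v\le1}|\widehat G(v,x)-G_0(v,x)|=O_P(n^{-1/2})$ in each group (Breslow and Crowley, 1974). Extend $F_0^{-1}$ from $J$ to a Lipschitz function on $[0,1]$. Then (\ref{lp}) is $O_P(1)$ at the true parameter, and hence at its minimizer $(\widehat\Lambda,\widehat H,\widehat\beta^{\,\rm rc})$. Since $\mathrm{Lip}(\widehat\Lambda)=O_P(1)$, we may replace $\widehat G$ by $G_0$ to get
\[
\sup_{v,x}|\widehat H(v)+z'\widehat\beta^{\,\rm rc}-\widehat\Lambda(G_0(v,x))|=O_P(n^{-1/2}).
\]
Apply (\ref{key}) with $b=b_k-\beta_{0k}b_1$. Its right side is $\widehat\beta_k^{\,\rm rc}-\beta_{0k}$, and $\nu_b$ is bounded. $\Box$

\subsection*{Proof of Theorem \ref{normal}}

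(i) Put $\widehat\delta=\widehat u-u_0$. By (\ref{b1}), (\ref{b2}) and Lemma \ref{null}(ii),
\begin{equation}\label{cons}
\|\widehat\delta\|_\UU=O_P(1),\qquad\sup|R(\widehat\delta)|=o_P(1).
\end{equation}
Note also that $R(u_0)=-(\Delta-G_0)/f_0$.

We first show that $\widehat\omega_k\to\omega_k^\tau$ in $\KK$. By (\ref{lip}) and (\ref{cons}),
\[
\pp\big|\widetilde R(\widehat u)^2/\widetilde p^{\,2}-R(u_0)^2/p^2\big|=o_P(1).
\]
With the law of large numbers in Hilbert--Schmidt norm, this gives
\begin{equation}\label{sig}
\widehat\Sigma\to\Sigma\quad\text{in probability, in the operator norm on }\KK .
\end{equation}
Let $I$ be the inner product on $\KK$ defined by $I(\phi,\phi)=\Sigma(\phi,\phi)+\tau\|\phi\|_\KK^2$. By Lemma \ref{approx}, $B_n-B$ has operator norm $O_P(n^{-1/4})$. So the first term of (\ref{wcrit}) is $o_P(1)$ at $\omega_k^\tau$. Comparing the values of (\ref{wcrit}) at $\widehat\omega_k$ and at $\omega_k^\tau$ gives
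\[
\|\widehat\omega_k\|_\KK=O_P(1),\qquad
I(\widehat\omega_k,\widehat\omega_k)\le I(\omega_k^\tau,\omega_k^\tau)+o_P(1),
\]
and $B(\delta,\widehat\omega_k-\omega_k^\tau)=o_P(1)$ for each $\delta\in\UU_0$. Since $\omega_k^\tau$ is a constrained minimizer, the functional $I(\omega_k^\tau,\cdot)$ vanishes on the common kernel of the functionals $B(\delta,\cdot)$, $\delta\in\UU_0$. It is therefore a norm limit of such functionals. Hence $I(\omega_k^\tau,\widehat\omega_k-\omega_k^\tau)=o_P(1)$. Expanding the square now gives $\|\widehat\omega_k-\omega_k^\tau\|_\KK=o_P(1)$.

Next let $N_n(u,\phi)=\GG[\phi R(u)/p]$. For one observation, the forms $\phi\widetilde R(u)/\widetilde p$ and $\phi R(u)/p$ differ in Hilbert--Schmidt norm by at most $C(|\widetilde G-G_0|+|\widetilde p-p|)$. So $\sqrt n(B_n-\bar B_n)=N_n+o_P(1)$ in that norm. By (\ref{bias}), (\ref{b2}) and the assumption on the pilots,
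\[
\sqrt n\,\|(\bar B_n-B)(\widehat u,\cdot)\|_*=o_P(1).
\]

We claim that $\|N_n(\widehat\delta,\cdot)\|_*=o_P(1)$. The quadratic form $\delta\mapsto PR(\delta)^2$ on $\UU_0$ has finite trace. Let $\varphi_j$ be an orthonormal eigenbasis, with eigenvalues $\lambda_j$. Then $E\|N_n(\varphi_j,\cdot)\|_*^2\le C\lambda_j$, and directions with $\lambda_j=0$ contribute nothing. If $\lambda_j>0$, the $j$th coordinate of $\widehat\delta$ has square at most $PR(\widehat\delta)^2/\lambda_j$, which is $o_P(1)$ by (\ref{cons}). The coordinates beyond $j_0$ contribute at most
\[
\|\widehat\delta\|_\UU\Big\{\sum_{j>j_0}\|N_n(\varphi_j,\cdot)\|_*^2\Big\}^{1/2},
\]
and the sum has mean at most $C\sum_{j>j_0}\lambda_j$. Letting $n\to\infty$ and then $j_0\to\infty$ proves the claim. We conclude that
\begin{equation}\label{lin}
\big\|\sqrt n(B_n-B)(\widehat u,\cdot)-N_n(u_0,\cdot)\big\|_*=o_P(1).
\end{equation}

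Since $\widehat\beta_k-\beta_{0k}=B(\widehat\delta,\omega_k^\tau)=B(\widehat u,\omega_k^\tau)$, we have
\[
\check\beta_k-\beta_{0k}=B(\widehat u,\omega_k^\tau-\widehat\omega_k)-(B_n-B)(\widehat u,\widehat\omega_k).
\]
The first term is $o_P(n^{-1/2})$ by (\ref{b3}). By (\ref{lin}), the second, with its sign, equals $-n^{-1/2}N_n(u_0,\omega_k^\tau)+o_P(n^{-1/2})$. This is the stated expansion.

For regularity, take a path with parameters $u_t$, which are bounded in $\UU_1$. We have $D(u_t)=\Lambda_t(G_t)-\Lambda_t(G_0)\to0$. By Lemma \ref{null}(ii), $\dot\Lambda_t\to\dot\Lambda_0$ uniformly on $J$. Hence, for every $\phi\in\WW_k$,
\begin{equation}\label{grad}
\beta_{tk}-\beta_{0k}=B(u_t,\phi)=t\int_0^1Q[\phi\dot G/f_0]\,dv+o(t).
\end{equation}
The integral is the covariance of $\phi(\Delta-G_0)/(pf_0)$ with the score of the path. Le Cam's third lemma gives regularity.

(ii) Let $m(\XX)\subset a\mathbb Z$. Take a smooth positive function $w$ with period $a$ and mean one, and put $k(y)=\int_0^yw$. Then $k(y+m(x))=k(y)+m(x)$. The models
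\[
(F_*\circ k^{-1},\ k\circ H_0,\ m+tz_2)
\]
form a path through $G_0$, with $\beta_{t2}=\beta_{02}+t$ and $\dot G=z_2f_0/w(H_0(v))$.

We use three such paths. Let $w^{(1)}=1$, let $w^{(2)}=w$ be nonconstant, and let $w^{(3)}=2w/\{c(1+w)\}$, where $c$ is the mean of $2w/(1+w)$. By Jensen's inequality, $c<1$. Since $1/w^{(3)}=c(1+1/w)/2$, the three scores satisfy $s_3=c(s_1+s_2)/2$.

Suppose that $T_n$ is regular. Along a subsequence, $(\sqrt n(T_{n2}-\beta_{02}),\GG s_1,\GG s_2,\GG s_3)$ converges in law to some $(S,Y_1,Y_2,Y_3)$. The $Y_j$ are normal and $Y_3=c(Y_1+Y_2)/2$. Local asymptotic normality, Le Cam's third lemma and regularity give
\[
E\exp\{i\lambda S+tY_j-t^2\var(Y_j)/2\}=e^{i\lambda t}Ee^{i\lambda S},\qquad j=1,2,3 .
\]
Differentiating at $t=0$, as in van der Vaart (1991), gives $E[Y_je^{i\lambda S}]=i\lambda Ee^{i\lambda S}$ for each $j$. Hence $(1-c)\lambda Ee^{i\lambda S}=0$ for all $\lambda$. This is false for small $\lambda\ne0$. $\Box$

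\subsection*{Proof of Theorem \ref{effic}}

(i) Consistency follows from (\ref{sig}) and the convergence of $\widehat\omega_k$. The $\omega_k^\tau$ are linearly independent in $L_2$, because $B(\delta,\omega_k^\tau)=\delta\beta_k$ for all $\delta\in\UU_0$. So $\Sigma_\tau$ is positive definite.

(ii) Let $\delta\in\UU_0$ have smooth components. Perturb $F_0^{-1}$ near $J$, together with $H_0$ and $\mu_0$, by $t\delta$. This gives a path with $\dot G=f_0D(\delta)$. Such $\delta$ are dense in $\UU_0$, and the scores of these paths form a linear space.

By minimality, $\omega_k^\dag$ is $\Sigma$-orthogonal to every $\phi$ that is orthogonal in $L_2$ to all the $D(\delta)$. So $\omega_k^\dag G_0(1-G_0)/(pf_0^2)$ lies in the closure of the set of all $D(\delta)$. It follows that $\omega_k^\dag(\Delta-G_0)/(pf_0)$ lies in the closure of the space of scores. By (\ref{grad}) it is also a gradient, and it is orthogonal to all scores for the law of $(V,X)$. It is therefore the efficient influence function, and its covariance matrix is $\Sigma_\dag$.

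For every $\phi\in\WW_k\cap\KK$,
\[
\Sigma(\omega_k^\tau,\omega_k^\tau)\le\Sigma(\phi,\phi)+\tau\|\phi\|_\KK^2 .
\]
The norm defined by $\Sigma$ is equivalent to $\|\cdot\|$. For finite $\XX$, Lemma \ref{dense} thus gives $\Sigma(\omega_k^\tau,\omega_k^\tau)\to\Sigma(\omega_k^\dag,\omega_k^\dag)$ as $\tau\downarrow0$. By the Pythagorean identity, $\omega_k^\tau\to\omega_k^\dag$ in $L_2$. Hence $\Sigma_\tau\to\Sigma_\dag$. $\Box$

\subsection*{Proof of Theorem \ref{three}}

(i) {\em Upper bound.} We may assume that $\gamma<\infty$. Fix $g>\gamma$, and use $\Lambda,H\in\Sob^r$ in the definition of $\UU$. Split the sample into three equal parts. The first part gives $\widetilde G$ by isotonic regression, and we take $\widetilde p=1$. All stochastic orders below are uniform over $\mathcal P_r(\kappa)$.

Compute (\ref{crit}) on the second part. Multiplication by a function $b(v)$ has norm at most $C\|b\|_{(1)}$ on $\KK$. So (\ref{b3}) gives $\rho_K(\widehat\delta)=O_P(Kn^{-1/2})$. Apply Lemma \ref{fourier} with $K=\lceil n^{1/(2r+2g+2)}\rceil$. It shows that $\widetilde H=\widehat H-\widehat H(0)$ has $L_2$ error $O_P(n^{-r/(2r+2g+2)})$, modulo constants. Its $\Sob^r$ norm is $O_P(1)$ and $\widetilde H(0)=H_0(0)$, so interpolation gives
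\[
\|\widetilde H-H_0\|_{(1)}=O_P(n^{-(r-1)/(2r+2g+2)}).
\]
Now let $K=\lceil n^{1/(2r+2g)}\rceil$. Since $r\ge3$, we have $(r-1)(r+g)\ge r+g+1$. Therefore $K\|\widetilde H-H_0\|_{(1)}=O_P(1)$.

On the third part, minimize (\ref{crit}) with its first term replaced by
\[
n\max_{|k|\le K}\|B_n(u,e_k(\widetilde H)\,\cdot)\|_*^2 .
\]
Call the minimizer $u_0+\delta^*$. Lemma \ref{approx} used only a bound on the supremum of the test function, and $|e_k|=1$. So the proof of Theorem \ref{rootn} applies, with the first term of $\xi$ replaced by its maximum over $k$.

For independent centred vectors in a Hilbert space with norms at most $C$, the sum of $n$ terms exceeds $t\sqrt n$ in norm with probability at most $2\exp\{-t^2/(2C^2)\}$ (Pinelis, 1994). The new $\xi$ is therefore $O_P(\sqrt{\log n})$. By (\ref{b1}) and (\ref{b3}),
\[
\|\delta^*\|_\UU=O_P(\sqrt{\log n}),\qquad
\max_{|k|\le K}\|B(\delta^*,e_k(\widetilde H)\,\cdot)\|_*=O_P(n^{-1/2}\log n).
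\]
We have $e_k(H_0)=e_k(\widetilde H)\,e_k(H_0-\widetilde H)$. The last factor has $\Sob^1$ norm $O_P(1)$, uniformly in $|k|\le K$. Hence $\rho_K(\delta^*)=O_P(n^{-1/2}\log n)$. Lemma \ref{fourier} gives the error bound $O_P(n^{-r/(2r+2g)}\log n)$. Since $g>\gamma$ was arbitrary, every $a<r/(2r+2\gamma)$ is attainable.

{\em Lower bound.} Let $a>r/(2r+2\gamma)$, and choose $0<g<\gamma$ with $a>r/(2r+2g)$. Take a model $(F_0,H_0)$ in $\mathcal P_r(\kappa/2)$. For the infinitely many $q\ge2$ with $\langle q\theta\rangle\le q^{-g}$, put
\[
t_q=q^{-r}/\log q,\qquad k_q(y)=y+t_q\sin(2\pi qy),\qquad(F_q,H_q)=(F_0\circ k_q^{-1},\,k_q\circ H_0).
\]
The function $k_q(y)-y$ and its first $r$ derivatives tend to zero uniformly. So these models lie in $\mathcal P_r(\kappa)$ for large $q$. We have
\[
k_q(y+1)=k_q(y)+1,\qquad|k_q(y+\theta)-k_q(y)-\theta|\le2\pi t_q\langle q\theta\rangle .
\]
Hence $\sup|G_q-G_0|\le Ct_qq^{-g}$. For $n=\lceil q^{2r+2g}\rceil$, the Kullback--Leibler divergence between the two samples is at most $Cnt_q^2q^{-2g}$, which tends to zero. On the other hand, the Riemann--Lebesgue lemma gives $\inf_c\|H_q-H_0-c\|\ge t_q/2$ for large $q$, and $t_qn^a\to\infty$. An estimator with rate $n^{-a}$ would distinguish the two models, which is impossible.

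(ii) Take a smooth function $\zeta:\mathbb R\to[0,1]$ of period one that vanishes on $[0,L]$ and equals one on an open subinterval of $(L,1)$. Since $\theta$ is irrational, every orbit $y,y+\theta,y+2\theta,\ldots$ enters that subinterval modulo one. By compactness it does so within a bounded number of steps. Therefore
\[
\eta(y)=\sum_{j\ge0}\prod_{i=0}^j\{1-\zeta(y+i\theta)\}
\]
is a finite sum, and it is smooth with period one. It satisfies $\eta(y)=\{1-\zeta(y)\}\{1+\eta(y+\theta)\}$. In particular, $\eta(y+\theta)=\eta(y)-1$ on $[0,L]$.

For small $|t|$, the map $k(y)=y+t\eta(y)$ is an increasing diffeomorphism of $\mathbb R$. For $y\in[0,L]$,
\[
k(y+1)=k(y)+1,\qquad k(y+\theta)=k(y)+\theta-t .
\]
So $F_0\circ k^{-1}$, $k\circ H_0$ and $\beta=(1,\theta-t)$ give the same $G_0$. $\Box$

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Abbring, J. H. and Ridder, G. (2015). Regular variation and the identification of generalized accelerated failure-time models. {\em Econometric Theory} 31, 1229--1248.

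Bennett, A., Kallus, N., Mao, X., Newey, W., Syrgkanis, V. and Uehara, M. (2022). Inference on strongly identified functionals of weakly identified functions. arXiv:2208.08291.

Breslow, N. and Crowley, J. (1974). A large sample study of the life table and product limit estimates under random censorship. {\em Ann. Statist.} 2, 437--453.

Chen, S. (2002). Rank estimation of transformation models. {\em Econometrica} 70, 1683--1697.

Cheng, G. and Wang, X. (2011). Semiparametric additive transformation model under current status data. arXiv:1105.1304.

D'Haultf\oe uille, X. and F\'evrier, P. (2015). Identification of nonseparable triangular models with discrete instruments. {\em Econometrica} 83, 1199--1210.

Groeneboom, P. and Hendrickx, K. (2018). Current status linear regression. {\em Ann. Statist.} 46, 1415--1444.

Han, A. K. (1987). Non-parametric analysis of a generalized regression model: the maximum rank correlation estimator. {\em J. Econometrics} 35, 303--316.

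Hirshberg, D. A. and Wager, S. (2021). Augmented minimax linear estimation. {\em Ann. Statist.} 49, 3206--3227.

Horowitz, J. L. (1996). Semiparametric estimation of a regression model with an unknown transformation of the dependent variable. {\em Econometrica} 64, 103--137.

Horowitz, J. L. (2001). Nonparametric estimation of a generalized additive model with an unknown link function. {\em Econometrica} 69, 499--513.

Horowitz, J. L. and Mammen, E. (2007). Rate-optimal estimation for a general class of nonparametric regression models with unknown link functions. {\em Ann. Statist.} 35, 2589--2619.

Johnstone, I. M. and Raimondo, M. (2004). Periodic boxcar deconvolution and Diophantine approximation. {\em Ann. Statist.} 32, 1781--1804.

Khan, S., Komarova, T. and Nekipelov, D. (2026). Random set quantile estimation of partially identified discrete response models. arXiv:2606.02200.

Khan, S. and Tamer, E. (2007). Partial rank estimation of duration models with general forms of censoring. {\em J. Econometrics} 136, 251--280.

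Komarova, T. (2013). Binary choice models with discrete regressors: identification and misspecification. {\em J. Econometrics} 177, 14--33.

Levine, M. V. (1970). Transformations that render curves parallel. {\em J. Math. Psychol.} 7, 410--443.

Ma, S. and Kosorok, M. R. (2005). Penalized log-likelihood estimation for partly linear transformation models with current status data. {\em Ann. Statist.} 33, 2256--2290.

Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. {\em Ann. Probab.} 22, 1679--1706.

Ridder, G. (1990). The non-parametric identification of generalized accelerated failure-time models. {\em Rev. Econom. Stud.} 57, 167--181.

Santos, A. (2011). Instrumental variable methods for recovering continuous linear functionals. {\em J. Econometrics} 161, 129--146.

Severini, T. A. and Tripathi, G. (2012). Efficiency bounds for estimating linear functionals of nonparametric regression models with endogenous regressors. {\em J. Econometrics} 170, 491--498.

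Sherman, R. P. (1993). The limiting distribution of the maximum rank correlation estimator. {\em Econometrica} 61, 123--137.

van de Geer, S. (2000). {\em Empirical Processes in M-Estimation}. Cambridge University Press.

van der Vaart, A. W. (1991). On differentiable functionals. {\em Ann. Statist.} 19, 178--204.

Zeng, D., Mao, L. and Lin, D. Y. (2016). Maximum likelihood estimation for semiparametric transformation models with interval-censored data. {\em Biometrika} 103, 253--271.

\endgroup
\end{document}
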